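\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\g}{{\bf g}}
\newcommand{\kk}{{\bf k}}
\newcommand{\mm}{{\bf m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tg}{\widetilde\gamma}
\allowdisplaybreaks

\title{\bf Anticommutators and the Third-Order Vortex Filament Model
on Symmetric Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Wang carried the third-order model of a vortex filament over to
the symmetric Lie algebras $u(n)$, $u(k,n-k)$ and $gl(n,\mathbb R)$. They
computed the generalized bi-Schr\"odinger flow into the associated
Grassmannians, realized it by moving curves, and showed it to be gauge
equivalent to a nonlocal fourth order matrix Schr\"odinger equation. In
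this article we give short proofs of these three theorems, for the three
algebras at once. The proofs rest on the fact that a point of the
Grassmannian anticommutes with its tangent vectors. This turns the energy
density into a polynomial with three terms, and it reduces both
directions of the gauge equivalence to one pair of identities. No spectral
parameter, prescribed curvature representation or decay condition is used.
\end{abstract}

\section{Introduction}

The simplest model of a thin vortex in a three-dimensional fluid is the
binormal motion $X_t=X_x\times X_{xx}$, found by Da Rios in 1906
\cite{Da}. Hasimoto \cite{Ha} showed that it is a geometric form of the
cubic Schr\"odinger equation. Corrections of second and third order were
derived by Fukumoto and Miyazaki \cite{FM} and by Fukumoto and Moffatt
\cite{FMo}. Unlike the first two models, the third is not integrable for
general values of its parameters.

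The integrable models have long had counterparts in higher dimensions.
Fordy and Kulish \cite{FK} attached a matrix Schr\"odinger equation to a
Hermitian symmetric space, Langer and Perline \cite{LP} realized it by
curves moving in a Lie algebra, and Terng and Uhlenbeck \cite{TU}
identified it with the Schr\"odinger flow on a Grassmannian. The
non-integrable model was extended by Ding and Wang \cite{DW}, whose main
results are Theorems 1--3 below. For Theorem 1 they vary five functionals,
three of which are rational in the map, in each of three geometries. For
Theorem 3 they construct a connection of degree four in a spectral
parameter, prescribe its nonzero curvature, change gauge and compare
powers of the parameter. The para-Hermitian case takes a second
computation.

Another route is due to Onodera. In \cite{O1} he obtained an intrinsic
form of the flow on locally Hermitian symmetric spaces, from the first
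variation of the bi-energy and the symmetries of the curvature tensor. In
\cite{O2} he expanded the curvature tensor in a parallel frame, transformed
the flow into a system for complex functions, and recovered from it the
matrix equation of \cite{DW}. That argument concerns compact K\"ahler
targets and rapidly decaying velocities, and it does not construct the
inverse transformation. Recently Ding, Dong and Zhong \cite{DDZ} extended
the models to Hermitian reductive Lie algebras, by means of a recursion
operator and, again, prescribed curvature representations.

The purpose of this article is to prove the three theorems of \cite{DW}
with much less computation. We make two observations.
\begin{enumerate}
\item The normal part of $\varphi_{xx}$ and the curvature term of the
energy are both expressed by the one quantity $\tr\varphi_x^4$. The energy
density is therefore a polynomial in $\varphi_x$ and $\varphi_{xx}$, and
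its gradient can be read off.
\item In a parallel frame with potential $P$, differentiation becomes the
operator $LX=X_x+PX+XP$. This one operator gives both the flow and the
matrix Schr\"odinger equation. The failure of either equation is then
measured by a single matrix $Z$, see (\ref{A}) and (\ref{B}), and the
equivalence follows in both directions.
\end{enumerate}
The other ingredients are known. The parallel frame, and the splitting of
its compatibility condition into diagonal and off-diagonal parts, are used
in \cite[\S3]{TU} and in \cite{LP,DW}. We construct the frame by Kato's
transport equation \cite{Ka}. The anticommutation rule appears in the
computations of \cite{DW}, and Lai, Lim and Ye \cite{LLY1,LLY2} use it
systematically for real Grassmannians, including for their second
fundamental form. Comparing the intrinsic and extrinsic bi-energies is
familiar for maps into spheres (see, for example, \cite{LL}). Our proof of
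Theorem 2 is essentially that of \cite{DW}. No result of these papers is
assumed below.

The article is arranged as follows. Section 2 fixes the notation and the
definition of the flow. Section 3 derives its equation. Section 4 treats
the moving curves and the gauge equivalence. Section 5 contains some
closing remarks.

\section{Preliminaries}

All maps are smooth in $(t,x)$, where $x\in\mathbb R$ and $t$ runs over an
interval containing $0$. We write $\{X,Y\}=XY+YX$ and $X_x^2=(X_x)^2$. We
use freely that a linear ordinary differential equation with coefficients
in the Lie algebra of a matrix group has global solutions in the group,
depending smoothly on parameters.

\subsection{Symmetric Lie algebras and their orbits}

Fix $1\le k<n$. We consider the following Lie algebras $\g$, groups $G$
and signs $\ep$, $c$:
\[
\begin{array}{c|c|c|c|l}
\g & G & \ep & c & \hbox{the orbit } M\\ \hline
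u(n) & U(n) & -1 & -1 & \hbox{compact Grassmannian } G_{n,k}\\
u(k,n-k) & U(k,n-k) & -1 & 1 & \hbox{noncompact Grassmannian } G_n^k\\
gl(n,\mathbb R) & GL(n,\mathbb R) & 1 & 1 &
 \hbox{para-Grassmannian } \widetilde G_{n,k}
\end{array}
\]
Here
\[
\sigma=2\sigma_3=\sqrt{\ep}\begin{pmatrix}I_k&0\\0&-I_{n-k}\end{pmatrix},
\qquad \sigma^2=\ep I,\qquad M=\{E^{-1}\sigma_3E\mid E\in G\},
\]
and $M$ carries the metric induced by the nondegenerate invariant form
$\langle X,Y\rangle=c\tr(XY)$ on $\g$.

Call a matrix {\it even} if it commutes with $\sigma$ (block diagonal) and
{\it odd} if it anticommutes with $\sigma$ (block off-diagonal). Parities
add under multiplication, and $[\sigma_3,X]=\sigma X_{\rm odd}$. The even
and odd elements of $\g$ form orthogonal subspaces $\kk$ and $\mm$ with
$\g=\kk\oplus\mm$. Let $K$ be the group of even elements of $G$. Its Lie
algebra is $\kk$.

By conjugation, every $\varphi\in M$ satisfies $\varphi^2=\ep I/4$. The
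tangent space $T_\varphi M$ consists of the elements of $\g$ which
anticommute with $\varphi$, and the normal space of those which commute
with it. The complex or para-complex structure is
$JX=[\varphi,X]=2\varphi X$ for $X\in T_\varphi M$, and $J^2=\ep$. Since
$JX$ anticommutes with $X$ and $(JX)^2=-\ep X^2$, we have
\begin{equation}\label{cube}
[JX,[X,JX]]=-4X(JX)^2=4\ep X^3=-X\varphi^{-1}X\varphi^{-1}X .
\end{equation}
In particular $X^3$ lies in $\g$, and hence in $T_\varphi M$.

\subsection{The generalized bi-Schr\"odinger flow}

For real constants $\alpha,\beta,\gamma$, the generalized bi-energy of
$\varphi:\mathbb R\to M$ is
\begin{equation}\label{energy}
{\cal E}(\varphi)=\int_{\mathbb R}\Big(
\frac\alpha2\langle\varphi_x,\varphi_x\rangle
+\frac\beta2\langle\nabla_x\varphi_x,\nabla_x\varphi_x\rangle
+\gamma\langle R(\varphi_x,J\varphi_x)J\varphi_x,\varphi_x\rangle\Big)dx .
\end{equation}
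Here $\nabla_x\varphi_x$ is the tangential part of $\varphi_{xx}$, and the
curvature operator is taken as in \cite{DW}, namely $R(X,Y)Z=[Z,[X,Y]]$
(see Remark \ref{gauss} for its sign). The {\it generalized
bi-Schr\"odinger flow} is $\varphi_t=J\nabla{\cal E}(\varphi)$. The
gradient is defined by compactly supported variations, so the integral
(\ref{energy}) need not converge.

\section{The equation of the flow into symmetric spaces}

\begin{Theorem}\label{T1}
For $M=G_{n,k}$, $G_n^k$ and $\widetilde G_{n,k}$, the generalized
bi-Schr\"odinger flow from $\mathbb R$ to $M$ is
\begin{equation}\label{flow}
\varphi_t={\cal F}(\varphi):=\Big[\varphi,\,-\alpha\varphi_{xx}
+\beta\varphi_{xxxx}+(4\gamma-2\beta)
\big(\varphi_x\varphi^{-1}\varphi_x\varphi^{-1}\varphi_x\big)_x\Big].
\end{equation}
\end{Theorem}

\noindent{\bf Proof}: Differentiating $\varphi^2=\ep I/4$ twice gives
$\{\varphi,\varphi_{xx}\}=-2\varphi_x^2$. The tangential part of
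$\varphi_{xx}$ drops out of this anticommutator, so the normal part is
$\varphi_{xx}^\perp=-\varphi^{-1}\varphi_x^2$. With (\ref{cube}) we get
\begin{equation}\label{normal}
\langle\varphi_{xx}^\perp,\varphi_{xx}^\perp\rangle
=4\ep c\tr\varphi_x^4
=\langle R(\varphi_x,J\varphi_x)J\varphi_x,\varphi_x\rangle .
\end{equation}
Since $\nabla_x\varphi_x$ and $\varphi_{xx}^\perp$ are orthogonal, the
integrand of (\ref{energy}) equals
\[
c\tr\Big(\frac\alpha2\varphi_x^2+\frac\beta2\varphi_{xx}^2
+\ep(4\gamma-2\beta)\varphi_x^4\Big).
\]
Integrating by parts, its first variation in the direction $\xi$ is
\[
\int_{\mathbb R}\big\langle-\alpha\varphi_{xx}+\beta\varphi_{xxxx}
-4\ep(4\gamma-2\beta)(\varphi_x^3)_x,\ \xi\big\rangle\,dx .
\]
Thus $\nabla{\cal E}$ is the tangential part of the first entry. The
bracket with $\varphi$ annihilates the normal part and acts as $J$ on the
tangential part. Rewriting $-4\ep\varphi_x^3$ by (\ref{cube}) gives
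(\ref{flow}). ~~$\Box$

\begin{Remark}\label{gauss}\rm
Identity (\ref{normal}) is the Gauss equation. By polarization, the second
fundamental form of $M$ is $h(X,Y)=-\frac12\varphi^{-1}\{X,Y\}$, so that
$h(X,JX)=0$ and $h(JX,JX)=-\ep h(X,X)$. For
$R^\nabla(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ this gives
\[
\langle R^\nabla(X,JX)JX,X\rangle=-\ep\langle h(X,X),h(X,X)\rangle .
\]
Hence the $\gamma$-term of \cite{DW} is that of $R^\nabla$ in the two
K\"ahler cases and that of $-R^\nabla$ in the para-K\"ahler case. To use
$R^\nabla$ there as well, replace $\gamma$ by $-\gamma$.
\end{Remark}

\section{Moving curves and the matrix Schr\"odinger equation}

We first realize (\ref{flow}) by Sym--Pohlmeyer curves, that is, by curves
$\tg$ in $\g$ whose tangent $\tg_x$ lies in $M$.

\begin{Theorem}\label{T2}
Under $\varphi=\tg_x\in M$, Eq.(\ref{flow}) is equivalent to
\begin{align}
\tg_t={}&-\alpha[\tg_x,\tg_{xx}]
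+\beta\big([\tg_x,\tg_{xxxx}]-[\tg_{xx},\tg_{xxx}]\big)\nonumber\\
&+(4\gamma-2\beta)\big[\tg_x,\,
\tg_{xx}\tg_x^{-1}\tg_{xx}\tg_x^{-1}\tg_{xx}\big].\label{curve}
\end{align}
\end{Theorem}

\noindent{\bf Proof}: Write the right-hand side as ${\cal G}(\varphi)$. By
(\ref{cube}), its last bracket is $-4\ep[\varphi,\varphi_x^3]$. As
$[\varphi_x,\varphi_x^3]=0$, the product rule gives
${\cal G}(\varphi)_x={\cal F}(\varphi)$. So (\ref{curve}) implies
(\ref{flow}). Conversely, if $\varphi$ solves (\ref{flow}), then
\[
\tg(t,x)=\int_0^x\varphi(t,s)\,ds+\int_0^t{\cal G}(\varphi)(\tau,0)\,d\tau
\]
has tangent $\varphi$ and solves (\ref{curve}). ~~$\Box$

\medskip

We turn to the gauge equivalence. A {\it parallel frame} of $\varphi$ is a
$G$-valued map $E$ such that
\[
\varphi=E^{-1}\sigma_3E,\qquad E_x=PE,\qquad P\in\mm ,
\]
and $P$ is called its {\it potential}. For an $\mm$-valued map $P$ put
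\[
\mu=2(8\gamma+\beta),\qquad N=\int_0^x\big(P^2P_sP+PP_sP^2\big)\,ds
\]
and
\begin{align*}
{\cal N}(P)={}&\alpha\big(-P_{xx}+2P^3\big)
-\mu\big(-(P^3)_{xx}+2P^5+\{P,N\}\big)\\
&+\beta\Big(P_{xxxx}-[P,[P,P_x]]_x-\{P,(P^2)_{xx}-3P_x^2\}
-2(P^3)_{xx}+6P^5\Big).
\end{align*}

\begin{Theorem}\label{T3}
On each of $u(n)$, $u(k,n-k)$ and $gl(n,\mathbb R)$, Eq.(\ref{flow}) is
gauge equivalent to
\begin{equation}\label{nls}
2P_t\sigma_3=-\ep\,{\cal N}(P),\qquad\hbox{that is,}\qquad
P_t=\sigma{\cal N}(P).
\end{equation}
More precisely, every solution of (\ref{flow}) has a parallel frame whose
potential solves (\ref{nls}), and every $\mm$-valued solution of
(\ref{nls}) is the potential of a parallel frame of a solution of
(\ref{flow}).
\end{Theorem}

\noindent{\bf Proof}: 1) {\it Two identities.} Let $E$ be a parallel frame
of any map $\varphi$. For a matrix function $X$ put
$\widehat X=E^{-1}\sigma XE$ and $LX=X_x+\{P,X\}$. Since
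$P\sigma=-\sigma P$,
\begin{equation}\label{rule}
(\sigma X)_x-[P,\sigma X]=\sigma LX,\qquad
(\widehat X)_x=\widehat{LX},\qquad
[\varphi,\widehat X]=\ep E^{-1}X_{\rm odd}E .
\end{equation}
From $2\varphi=\widehat I$ we get $\varphi_x=\widehat P$. Then
(\ref{cube}) gives
$\varphi_x\varphi^{-1}\varphi_x\varphi^{-1}\varphi_x=4\widehat{P^3}$, and so
\[
{\cal F}(\varphi)=\ep E^{-1}WE,\qquad
W:=\big(-\alpha LP+\beta L^3P+(16\gamma-8\beta)L(P^3)\big)_{\rm odd}.
\]
Now $LP=P_x+2P^2$ and $L^2P=P_{xx}+4P^3+3(P^2)_x$, whence
\[
(L^3P)_{\rm odd}=P_{xxx}+4(P^3)_x+3\{P,(P^2)_x\}
=P_{xxx}+10(P^3)_x-3\{P^2,P_x\}.
\]
Therefore
\[
W=-\alpha P_x+\beta\big(P_{xxx}-3\{P^2,P_x\}\big)+\mu(P^3)_x .
\]
The product rule integrates $\{P,W\}$ term by term:
\begin{equation}\label{prim}
\begin{aligned}
\{P,P_x\}&=(P^2)_x,&\qquad \{P,P_{xxx}\}&=\big((P^2)_{xx}-3P_x^2\big)_x,\\
\{P,\{P^2,P_x\}\}&=(P^4)_x,& \{P,(P^3)_x\}&=(P^4+N)_x .
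\end{aligned}
\end{equation}
Hence the even matrix
\[
H=\alpha P^2-\beta\big((P^2)_{xx}-3P_x^2-3P^4\big)-\mu(P^4+N)
\]
satisfies $H_x+\{P,W\}=0$, and
\begin{equation}\label{LWH}
L(W+H)=W_x+\{P,H\}={\cal N}(P).
\end{equation}
The last equality is the definition of ${\cal N}$, in view of
\begin{equation}\label{triple}
3\{P^2,P_x\}=[P,[P,P_x]]+2(P^3)_x .
\end{equation}

Put $V=\sigma(W+H)$, which depends on $P$ alone. It takes values in $\g$.
Indeed, for $X,Y\in\mm$ we have $\sigma X\in\mm$, $X^3\in\mm$ and
$\sigma\{X,Y\}=[\sigma X,Y]\in\kk$. So $\sigma W\in\mm$ by (\ref{triple}).
Also $\sigma H\in\kk$, because $H$ is obtained by linear operations from
$\{P,P\}$, $\{P_x,P_x\}$, $\{P,P^3\}$ and $\{P,(P^3)_x\}$.

Let $Q=E_tE^{-1}$ and $Z=Q-V$. We have $\varphi_t=E^{-1}[\sigma_3,Q]E$ and
$[\sigma_3,V]=\ep W$. Moreover $E_{xt}=E_{tx}$ gives $P_t=Q_x-[P,Q]$,
while $V_x-[P,V]=\sigma{\cal N}(P)$ by (\ref{rule}) and (\ref{LWH}).
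Subtracting, we obtain
\begin{align}
\varphi_t-{\cal F}(\varphi)&=E^{-1}[\sigma_3,Z]E,\label{A}\\
P_t-\sigma{\cal N}(P)&=Z_x-[P,Z].\label{B}
\end{align}

\medskip
2) {\it From $P$ to $\varphi$.} Let $P$ solve (\ref{nls}). Starting from
$E(0,0)=I$, solve $E_t=VE$ along $x=0$ and then $E_x=PE$ for each $t$.
Then $Z(t,0)=0$, and $Z_x=[P,Z]$ by (\ref{B}). Hence $Z=0$, and
$\varphi=E^{-1}\sigma_3E$ solves (\ref{flow}) by (\ref{A}).

\medskip
3) {\it From $\varphi$ to $P$.} Let $\varphi$ solve (\ref{flow}). The
tangent fields $A=\ep J\varphi_x$ and $B=\ep J\varphi_t$ satisfy
$[A,\varphi]=-\varphi_x$ and $[B,\varphi]=-\varphi_t$. Choose $E(0,0)\in G$
with $E\varphi E^{-1}=\sigma_3$ at the origin, and solve $E_t=EB$ along
$x=0$ and then $E_x=EA$ for each $t$. Along these lines $E\varphi E^{-1}$
is constant. So $E$ is a parallel frame, with $P=EAE^{-1}\in\mm$.

By (\ref{A}), $Z$ is even. Every term of (\ref{B}) other than $Z_x$ is then
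odd, so $Z_x=0$ and $Z=Z(t)\in\kk$. Replacing $E$ by $b(t)E$ with
$b(t)\in K$ keeps $\varphi$, conjugates $P$ and $V$ by $b$, and turns $Z$
into $(b_t+bZ)b^{-1}$. Solve $b_t=-bZ$ with $b(0)=I$. The new frame has
$Z=0$, so its potential solves (\ref{nls}) by (\ref{B}). ~~$\Box$

\begin{Corollary}\label{bij}
The parallel frames with $Z=0$ induce a bijection between the solutions of
(\ref{flow}) modulo constant conjugation by $G$ and the solutions of
(\ref{nls}) modulo constant conjugation by $K$.
\end{Corollary}

\noindent{\bf Proof}: Such a frame solves $E_x=PE$ and $E_t=VE$, so $P$
determines it up to $E\mapsto Eg$ with constant $g\in G$. This conjugates
$\varphi$ by $g^{-1}$. Two such frames of the same $\varphi$ are related by
$E\mapsto bE$ with $b(t,x)\in K$. The new potential
$b_xb^{-1}+bPb^{-1}$ is odd, so $b_x=0$, and then $Z=0$ for both frames
gives $b_t=0$. This conjugates $P$ by the constant $b$. Both quotients are
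therefore the set of these frames modulo $E\mapsto bEg$. ~~$\Box$

\begin{Remark}\rm
For $\ep=-1$, Eq.(\ref{nls}) is the equation $2P_t\sigma_3={\cal N}(P)$ of
\cite[Theorem 3]{DW}. (The arXiv text prints $P_x^3$ for $P_x^2$. The
square is what its proof and its block equations use.) For $\ep=1$ the
equation is stated in \cite{DW} with the same sign, and that form is
satisfied by the transpose of our potential. Indeed,
${\cal N}(P^T)={\cal N}(P)^T$ and $(P_t\sigma_3)^T=-P^T_t\sigma_3$, so $P$
solves (\ref{nls}) exactly when $2P^T_t\sigma_3={\cal N}(P^T)$. Thus
Theorem \ref{T3} gives the equivalence with the equation of \cite{DW} in
all three cases. The sign for $P$ itself can be checked in
$gl(2,\mathbb R)$ on
\[
E=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
\varphi=\begin{pmatrix}\frac12&u\\0&-\frac12\end{pmatrix},\qquad
P=\begin{pmatrix}0&u_x\\0&0\end{pmatrix},
\]
where (\ref{flow}) reads $u_t=-\alpha u_{xx}+\beta u_{xxxx}$ and
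(\ref{nls}) is its $x$-derivative.
\end{Remark}

\section{Concluding remarks}

We have obtained the flow (\ref{flow}) from the pointwise identity
(\ref{normal}), and its gauge equivalence with (\ref{nls}) from the pair
(\ref{A}), (\ref{B}). Formula (\ref{prim}) also locates the nonlocal term.
Of the four anticommutators there, only $\{P,(P^3)_x\}$ calls for the
integral $N$, and its coefficient $\mu$ vanishes at the value
$\gamma=-\beta/8$ singled out in \cite{DW} as the integrable one.

The proofs of Theorems \ref{T1}--\ref{T3} use only two properties of $\g$.
It is a real Lie algebra of matrices containing an element $\sigma_3$ with
$4\sigma_3^2=\ep I$, and the real part of the trace form is nondegenerate
on it. (The splitting $\g=\kk\oplus\mm$ follows, since
$X_{\rm odd}=\ep[\sigma_3,[\sigma_3,X]]$.) These properties also hold for
\begin{itemize}
\item $sp(m)\subset u(2m)$, with
$\sigma_3=\frac i2\operatorname{diag}(I_m,-I_m)$;
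\item $so(2m)$, with $2\sigma_3$ an orthogonal complex structure on
$\mathbb R^{2m}$;
\item $so(m+2)$ in the spin representation, with $\sigma_3=\frac12e_1e_2$
for two orthonormal Clifford generators $e_1,e_2$;
\end{itemize}
and for their noncompact duals $\kk\oplus i\mm$. With $\tr$ replaced by its
real part, the three theorems therefore hold unchanged for the Hermitian
symmetric spaces of types {\it C I}, {\it D III} and {\it BD I}, about
which Ding and Wang asked at the end of \cite{DW}. The exceptional types
{\it E III} and {\it E VII} are not covered by this argument. For them, as
for every compact K\"ahler target, the transformation in one direction is
given in \cite{O2}.

\begin{thebibliography}{99}
\small
\bibitem{Da} Da Rios L.S.: Sul moto d'un liquido indefinito con un filetto
vorticoso di forma qualunque. Rend. Circ. Mat. Palermo 22, 117--135 (1906).

\bibitem{DDZ} Ding Q., Dong X., Zhong S.: Vortex filaments in Hermitian
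reductive Lie algebras. arXiv:2607.26650 (2026).

\bibitem{DW} Ding Q., Wang Y.D.: Generalized bi-Schr\"odinger flows and
vortex filament on symmetric Lie algebras. arXiv:1402.2051 (2014).
References here are to the text of February 2014.

\bibitem{FK} Fordy A.P., Kulish P.P.: Nonlinear Schr\"odinger equations
and simple Lie algebras. Comm. Math. Phys. 89, 427--443 (1983).

\bibitem{FM} Fukumoto Y., Miyazaki T.: Three-dimensional distortions of a
vortex filament with axial velocity. J. Fluid Mech. 222, 369--416 (1991).

\bibitem{FMo} Fukumoto Y., Moffatt H.K.: Motion and expansion of a viscous
vortex ring. Part 1. A higher-order asymptotic formula for the velocity.
J. Fluid Mech. 417, 1--45 (2000).

\bibitem{Ha} Hasimoto H.: A soliton on a vortex filament. J. Fluid Mech.
51, 477--485 (1972).

\bibitem{Ka} Kato T.: On the adiabatic theorem of quantum mechanics.
J. Phys. Soc. Japan 5, 435--439 (1950).

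\bibitem{LLY1} Lai Z., Lim L.-H., Ye K.: Simpler Grassmannian
optimization. arXiv:2009.13502 (2020).

\bibitem{LLY2} Lai Z., Lim L.-H., Ye K.: Simple matrix expressions for the
curvatures of Grassmannian. arXiv:2406.11821 (2024).

\bibitem{LP} Langer J., Perline R.: Geometric realizations of
Fordy--Kulish nonlinear Schr\"odinger systems. Pacific J. Math. 195,
157--178 (2000).

\bibitem{LL} Laurain P., Lin L.: Energy convexity of intrinsic bi-harmonic
maps and applications I: spherical target. arXiv:1805.09428 (2018).

\bibitem{O1} Onodera E.: Local existence of a fourth order dispersive
curve flow on locally hermitian symmetric spaces and the application.
arXiv:1606.04664 (2016).

\bibitem{O2} Onodera E.: Structure of a fourth-order dispersive flow
equation through the generalized Hasimoto transformation.
arXiv:2405.00412 (2024).

\bibitem{TU} Terng C.L., Uhlenbeck K.: Schr\"odinger flows on
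Grassmannians. In: Integrable Systems, Geometry, and Topology, AMS/IP Stud.
Adv. Math. 36, 235--256 (2006). arXiv:math/9901086.
\end{thebibliography}
\end{document}
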